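\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\St}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Invisible Spectrum of Measures on $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A10, 43A22; Secondary 42A45, 46B70, 47A10}
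\keywords{Measure algebra, convolution operator, natural spectrum,
Wiener--Pitt set, norm-controlled inversion}

\begin{document}

\begin{abstract}
Let $\mu$ be a measure on a locally compact Abelian group. We prove that the
spectra of convolution by $\mu$ on the spaces $L^p$, $1<p<\infty$, are swept out
by holomorphic functions of the parameter $1/p$. In particular, they depend
continuously on $p$. For $p\ne2$ we deduce that a compact set containing the range
of $\widehat\mu$ forces the $L^p$ spectrum to be natural if and only if it contains
no analytic arc. This replaces Sarnak's sufficient condition of capacity zero by
a characterization. We also solve Nikolski's norm-controlled inversion problem on
every $L^p$: the sharp universal threshold is $k_p/(1+k_p)$, where
$k_p=\max_{0<t<1}|t-t^{p-1}|/(1+t^p)$. The known threshold $1/2$ for measure
algebras is the endpoint of this curve. The proof transfers the problem to a
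weighted $L^2$ space whose weight is asymptotically multiplicative.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From the Wiener--Pitt phenomenon to spectra on $L^p$}

Let $G$ be a locally compact Abelian (LCA) group with Haar measure $dx$, dual group
$\widehat G$ and measure algebra $M(G)$. A measure $\mu\in M(G)$ acts on each
$L^p(G)$ by $T_\mu f=\mu*f$. We denote the spectrum of this operator by
$\sigma_p(\mu)$. Plancherel's theorem gives
\[
  \sigma_2(\mu)=\overline{\widehat\mu(\widehat G)},
\]
and this \emph{visible} set is contained in every $\sigma_p(\mu)$. When the two
sets coincide, the $L^p$ spectrum is called \emph{natural} \cite{Zafran}.

The set $\sigma_1(\mu)$ is the spectrum of $\mu$ in $M(G)$. Wiener and Pitt
\cite{WP} discovered that it need not be natural. Igari \cite{Igari} showed that
the same happens on $L^p(G)$ for every $p\ne2$ and every nondiscrete $G$; see also
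\cite{Sato,CL}. Thus the Fourier--Stieltjes transform does not directly decide
whether $\mu*f=g$ is solvable in $L^p$. Three questions arise. What does the
invisible part of $\sigma_p(\mu)$ look like, and how does it vary with $p$? Which
conditions on the range of $\widehat\mu$ exclude it? How large must
$\inf|\widehat\mu|$ be, relative to $\norm\mu$, for $T_\mu$ to have an inverse of
controlled norm?

\subsection{Sarnak's theorem, Nikolski's problem and interpolation}

On the second question, Sarnak \cite{Sarnak} proved that a measure on the circle
has natural $L^p$ spectrum for all $1<p<\infty$ if $\sigma_2(\mu)$ has logarithmic
capacity zero. He applied this to Cantor--Lebesgue measures, and Sidorov and
Solomyak \cite{SS} completed the case of Bernoulli convolutions. For $p=1$, compact
sets which force a natural spectrum are known as Wiener--Pitt sets
\cite{OW,OSW}. Riesz products show that even $\{0,1,\frac12,\frac14,\dots\}$ is not
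such a set \cite{Graham}.

For $p=1$, the third question is Nikolski's problem \cite{Nikolski}. Under the
assumptions $\norm\mu\le1$ and $|\widehat\mu|\ge\delta$, Nikolski obtained norm
control for $\delta>1/\sqrt2$ and showed that it fails for $\delta\le1/2$. Ohrysko
\cite{Ohrysko} recently closed this gap by proving that the threshold is $1/2$.
For $p=2$ the threshold is $0$. We know of no earlier determination of it for an
intermediate exponent.

The general tool for comparing different exponents has been complex interpolation.
\v{S}ne\u{\i}berg \cite{Sneiberg} proved that invertibility is stable under small
changes of the parameter. Ransford \cite{Ransford} proved, under mild assumptions,
that the spectrum of an interpolated operator is an analytic multivalued function
on the strip. Such a function need not contain the graph of any holomorphic
function, and the spectrum of an interpolated operator can jump at an interior
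parameter \cite{AM}. We show that convolution by a measure is much more rigid.

\subsection{Main results and organization}

Put $\St:=\{z\in\C:0<\re z<1\}$ and $p(z):=1/\re z$. Let $\W$ be the space of
Laplace transforms $F(z)=\int_\R e^{zt}\,d\nu(t)$ of complex measures for which
\[
  \norm F_\W:=\max\Bigl\{\int d|\nu|(t),\ \int e^t\,d|\nu|(t)\Bigr\}<\infty.
\]
These functions are holomorphic on $\St$ and bounded there by $\norm F_\W$.

\begin{theoremA}
Let $G$ be an LCA group and $\mu\in M(G)$. For every $1<p<\infty$ and
$\lambda\in\sigma_p(\mu)$ there is $F\in\W$ with $\norm F_\W\le\norm\mu$ such that
\[
  F(1/p)=\lambda,
  \qquad
  F(z)\in\sigma_{p(z)}(\mu)\quad\text{for all }z\in\St.
\]
Consequently:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for $1<p,r<\infty$, the Hausdorff distance between $\sigma_p(\mu)$ and
$\sigma_r(\mu)$ is at most $e^{-1}\norm\mu\,\bigl|\log\frac{p-1}{r-1}\bigr|$;
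\item if $\sigma_p(\mu)$ is not natural for some $1<p<\infty$, then
$\sigma_r(\mu)$ has non-empty interior for every $r\ne2$.
\end{enumerate}
\end{theoremA}

By (ii), a measure with real transform has natural spectrum either for all
$1<p<\infty$ or for no $p\ne2$. The Riesz products mentioned above show that the
spectrum need not be continuous at $p=1$.

An \emph{analytic arc} is the image of a non-degenerate interval under a
non-constant real-analytic map into $\C$. The second theorem characterizes the
Wiener--Pitt sets for $L^p$.

\begin{theoremB}
Let $1<p<\infty$, $p\ne2$. For a compact set $K\subset\C$ the following are
equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ contains no analytic arc.
\item For every LCA group $G$, every $\mu\in M(G)$ with
$\widehat\mu(\widehat G)\subset K$ has natural $L^p$ spectrum.
\item Every $\mu\in M(\T)$ with $\widehat\mu(\Z)\subset K$ has natural $L^p$
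spectrum.
\end{enumerate}
If these hold and $\lambda\notin K$, then for all measures as in \textup{(b)} with
$\norm\mu\le R$ the norm of $(T_\mu-\lambda)^{-1}$ on $L^p(G)$ is bounded in terms
of $K,\lambda,p,R$ alone.
\end{theoremB}

An arc has positive capacity, so this contains Sarnak's theorem for measures. It
also covers all totally disconnected compact sets, including those of positive
area, and continua such as the von Koch curve.

For $1<p<\infty$ set
\begin{equation}\label{eq:kp}
  \theta:=\Bigl|1-\frac2p\Bigr|,\qquad
  k_p:=\max_{u\ge0}\frac{\sinh\theta u}{\cosh u}
  =\max_{0<t<1}\frac{|t-t^{p-1}|}{1+t^p},\qquad
  \delta(p):=\frac{k_p}{1+k_p}.
\end{equation}
The two maxima correspond under $t^{p/2}=e^{-u}$. The number $k_p$ is also known
as the numerical radius of the rotation by a right angle on real $\ell^p_2$
\cite{MM}.

\begin{theoremC}
Let $1<p<\infty$. For every $\delta>\delta(p)$ there is $C(p,\delta)<\infty$ such
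that, on every LCA group $G$, the conditions $\norm\mu\le1$ and
$|\widehat\mu|\ge\delta$ imply that $T_\mu$ is invertible on $L^p(G)$ with
\[
  \norm{T_\mu^{-1}}_{L^p\to L^p}\le C(p,\delta).
\]
If $p\ne2$ and $\delta=\delta(p)$, then invertibility can fail on $\T$ and there is
no uniform bound on $\Z$.
\end{theoremC}

With $y=t^{-1}-t$, the last quotient in the definition of $k_p$ becomes
$y/(y^2+2)$ for $p=4$ and $y/(y^2+1)$ for $p=6$. Hence
\[
  \delta(4)=\frac1{1+2\sqrt2},\qquad k_6=\frac12,\qquad \delta(6)=\frac13.
\]
Moreover, $\delta(p)$ increases to $1/2$ as $p\downarrow1$. The theorem of
\cite{Ohrysko} therefore sits at the end of the critical curve, and Theorem~C
determines what survives throughout $0<\delta\le1/2$, where norm control in $M(G)$
is lost. Our proofs do not use that theorem.

Section~\ref{sec:positive} proves a version of Theorem~A for sequences of measures
and derives all the positive statements from it. Section~\ref{sec:sharp} contains
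the examples which complete Theorems~B and~C. Section~\ref{sec:further} lists some
remaining questions.

\section{Analytic structure and uniform inversion}\label{sec:positive}

We write $\mu-\lambda$ for $\mu-\lambda\delta_0$, $p'$ for the conjugate exponent,
and $\widetilde\mu(E):=\overline{\mu(-E)}$. Put
$\iota_p(\mu):=\norm{T_\mu^{-1}}_{L^p\to L^p}^{-1}$, with $\iota_p(\mu):=0$ if
$T_\mu$ is not invertible on $L^p$. Duality, reflection and Plancherel's theorem
give
\[
  \iota_p(\mu)=\iota_{p'}(\widetilde\mu)=\iota_{p'}(\mu),
  \qquad
  \iota_2(\mu-\lambda)=\dist(\lambda,\sigma_2(\mu)).
\]
An inverse of $T_\mu$ is a Fourier multiplier, so the Riesz--Thorin theorem gives
$\sigma_r(\mu)\subset\sigma_p(\mu)$ for $r$ between $p$ and $p'$. Finally,
\begin{equation}\label{eq:lower}
  \iota_p(\mu)=\inf\{\norm{\mu*f}_p:\norm f_p=1\}\qquad(2\le p<\infty).
\end{equation}
Indeed, suppose that the infimum is positive. Testing on characters restricted to
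F{\o}lner sets shows that $\widehat\mu$ has no zeros. Functions in $L^{p'}$ have
Fourier transforms by the Hausdorff--Young inequality, so $T_{\widetilde\mu}$ is
injective on $L^{p'}$. The range of $T_\mu$ is thus both closed and dense.

The functions and measures below are carried by $\sigma$-compact subgroups, which
justifies our uses of Fubini's theorem.

\subsection{Holomorphic curves through the spectrum}

\begin{theorem}\label{thm:main}
Let $2<p<\infty$ and $\lambda\in\C$. Let $G_n$ be LCA groups and let
$\mu_n\in M(G_n)$ satisfy $\norm{\mu_n}\le1$ and $\iota_p(\mu_n-\lambda)\to0$.
Then there are $F\in\W$ and $a\in\C$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F(1/p)=\lambda$;
\item $\liminf_n\iota_{p(z)}(\mu_n-F(z))=0$ for every $z\in\St$;
\item $|a|+\norm{F-a}_\W\le1$ and $\liminf_n\dist(a,\sigma_2(\mu_n))=0$.
\end{enumerate}
\end{theorem}

\paragraph{Roadmap of the proof.}
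\begin{enumerate}[label=\textup{(\arabic*)}]
\item We replace scalar approximate eigenvectors of $T_{\mu_n}$ by
Hilbert-space-valued ones. Their squared moduli $\rho_n$ can be made approximate
eigenfunctions of a symmetric random walk dominating $\mu_n$.
\item Such a positive eigenfunction is asymptotically multiplicative: for typical
steps, $\rho_n(x)\rho_n(x-s-s')\approx\rho_n(x-s)\rho_n(x-s')$.
\item Hence the conjugates of $T_{\mu_n}$ by complex powers of $\rho_n$ give, in
the limit, commuting normal operators on one Hilbert space. A character of the
$C^*$-algebra they generate produces $F$.
\item The large atoms of $\mu_n$ contribute only the constant $a$ to $F$.
\end{enumerate}
The first step borrows the iteration idea of Rubio de Francia's extrapolation
\cite{RdF}. The second is an approximate $L^q$ analogue of the Choquet--Deny
description of positive eigenfunctions \cite{CD}; the use of exchangeability for
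such equations is classical \cite{RS}.

Throughout the proof we pass to subsequences without changing notation. Put
$q:=p/2>1$ and
\[
  \pi_n:=\tfrac14\bigl(|\mu_n|+|\widetilde\mu_n|\bigr)
  +\bigl(1-\tfrac12\norm{\mu_n}\bigr)\delta_0,
  \qquad P_nf:=\pi_n*f.
\]
Then $\pi_n$ is a symmetric probability measure with $|\mu_n|\le4\pi_n$ and
$\delta_0\le2\pi_n$.

\subsubsection{Construction of the weights}

\begin{lemma}\label{lem:weights}
Along a subsequence there are $\kappa\in[1/2,1]$, Hilbert spaces $H_n$ and
continuous functions $X_n\in L^p(G_n;H_n)$ such that $\rho_n:=|X_n|^2$ satisfies
\begin{gather}
  \norm{\rho_n}_q=1,\qquad \norm{\mu_n*X_n-\lambda X_n}_p\to0,\label{eq:eigen}\\
  \norm{P_n\rho_n-\kappa\rho_n}_q\to0,\qquad P_n\rho_n\le2\rho_n.\label{eq:perron}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, choose $f_n\in C_c(G_n)$ with $\norm{f_n}_p=1$ such that
$g_n:=\mu_n*f_n-\lambda f_n$ satisfies $\norm{g_n}_p\to0$. Put $u_n:=|f_n|^2$. We
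may assume that all limits $\alpha_k:=\lim_n\norm{P_n^ku_n}_q$ exist. They lie in
$[2^{-k},1]$, so $\kappa:=\limsup_k\alpha_k^{1/k}$ lies in $[1/2,1]$.

Fix $0<\varepsilon<1/2$. Choose $j$ with
$\kappa^{-j}\alpha_j\ge e^{-\varepsilon j/2}$ and
$e^{-\varepsilon j/2}\le\varepsilon$, and put
$c_k:=\kappa^{-k}e^{-\varepsilon|k-j|}$. Then
\[
  c_0\le\varepsilon c_j\alpha_j,\qquad
  |c_{k-1}-\kappa c_k|\le2\varepsilon c_k,\qquad
  c_k\alpha_{k+1}\to0.
\]
Take $N>j$ with $c_N\alpha_{N+1}\le\varepsilon c_j\alpha_j$, and let
$v_n:=\sum_{k=0}^Nc_kP_n^ku_n$. By positivity,
$\liminf_n\norm{v_n}_q\ge c_j\alpha_j$ and
\[
  |P_nv_n-\kappa v_n|\le2\varepsilon v_n+c_0u_n+c_NP_n^{N+1}u_n.
\]
Thus $\norm{P_nv_n-\kappa v_n}_q\le5\varepsilon\norm{v_n}_q$ for large $n$. Let
$\rho_n$ be the function $\sum_{k\ge0}2^{-k}P_n^kv_n$, normalized in $L^q$. Then
$P_n\rho_n\le2\rho_n$, and $\norm{P_n\rho_n-\kappa\rho_n}_q\le10\varepsilon$ for
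large $n$.

We have $\rho_n=\tau_n*u_n$ for positive measures $\tau_n$ whose norms are bounded
in $n$. Put $H_n:=L^2(\tau_n)$ and $X_n(x):=f_n(x-\cdot)$. Then $|X_n|^2=\rho_n$,
and
\[
  \norm{\mu_n*X_n-\lambda X_n}_p^2=\norm{\tau_n*|g_n|^2}_q
  \le\norm{\tau_n}\norm{g_n}_p^2\le\varepsilon
\]
for large $n$. It remains to let $\varepsilon$ run through a sequence tending to
zero and to choose one sufficiently large $n$ for each value.
\end{proof}

\subsubsection{Asymptotic multiplicativity}

Let $\Omega_n:=\{\rho_n>0\}$, with the probability measure $dm_n:=\rho_n^q\,dx$.
If $x\notin\Omega_n$, then \eqref{eq:perron} gives $x-s\notin\Omega_n$ for
$\pi_n$-almost every $s$. The map $(x,s)\mapsto(x-s,-s)$ preserves $dx\,d\pi_n(s)$.
Therefore, for almost every $(x,s)$, the points $x$ and $x-s$ lie both inside or
both outside $\Omega_n$.

Let $x,s_1,s_2,\dots$ be independent, where $x$ has law $m_n$ and each $s_j$ has
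law $\pi_n$. For a finite set $J$ of indices put
\[
  R_J^{(n)}:=\rho_n\Bigl(x-\sum_{j\in J}s_j\Bigr)\Big/\rho_n(x).
\]
We abbreviate $R_{\{1\}}$ to $R_1$, $R_{\{1,2\}}$ to $R_{12}$, and so on.

\begin{lemma}\label{lem:mult}
Along a subsequence, $R^{(n)}_{12}-R^{(n)}_1R^{(n)}_2\to0$ in probability.
\end{lemma}

\begin{proof}
Since $\E(R_J^{(n)})^q\le1$, we may assume that the countable family
$(R_J^{(n)})_J$ converges in law to a family $(R_J)_J$. The limiting law is
invariant under permutations of the indices. We must show that $R_{12}=R_1R_2$
almost surely.

For $0<\alpha<q$ the powers $(R_J^{(n)})^\alpha$ are uniformly integrable, with
expectation $\int\rho_n^{q-\alpha}P_n^{|J|}(\rho_n^\alpha)\,dx$. Symmetry of $P_n$
therefore gives
\begin{equation}\label{eq:symmetry}
  \E R_J^\alpha=\E R_J^{q-\alpha}\qquad(0<\alpha<q).
\end{equation}
If $k\notin J$, the integral of $R^{(n)}_{J\cup\{k\}}-\kappa R_J^{(n)}$ in the
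variable $s_k$ has $L^q$ norm at most $\norm{P_n\rho_n-\kappa\rho_n}_q$. Testing
against bounded continuous functions of finitely many $R_L^{(n)}$ with $k\notin L$
and passing to the limit, we obtain
\begin{equation}\label{eq:martingale}
  \E\bigl[R_{J\cup\{k\}}\bigm|R_L:\ k\notin L\bigr]=\kappa R_J
  \qquad(k\notin J).
\end{equation}
Put $b:=q-1$. These two identities give $\E R_J=\E R_J^b=\kappa^{|J|}$. Also,
$P_n\rho_n/\rho_n$ is bounded by $2$ and tends to $\kappa$ in $m_n$-probability, so
\begin{equation}\label{eq:product}
  \E R_1^{(n)}R_2^{(n)}=\int(P_n\rho_n/\rho_n)^2\,dm_n\longrightarrow\kappa^2.
\end{equation}
In each of three cases we exhibit a non-negative random variable $D$ which
vanishes only when $R_{12}=R_1R_2$, and we show that $\E D=0$.

\emph{Case $b<1$.} Let $D:=bR_1R_2+(1-b)R_{12}-(R_1R_2)^bR_{12}^{1-b}$, and define
$D^{(n)}$ in the same way. At level $n$, the expectation of the last product is
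\[
  \iiint\rho_n(x-s_1)^b\rho_n(x-s_2)^b\rho_n(x-s_1-s_2)^{1-b}
  \,dx\,d\pi_n(s_1)\,d\pi_n(s_2).
\]
Pass to the opposite vertex of the parallelogram by the substitution
$(x,s_1,s_2)\mapsto(x-s_1-s_2,-s_1,-s_2)$. The integral becomes
\[
  \int\rho_n^{1-b}\bigl(P_n(\rho_n^b)\bigr)^2dx
  =\int\Bigl(\frac{P_n(\rho_n^b)}{\rho_n^b}\Bigr)^2dm_n
  \ge\bigl(\E(R_1^{(n)})^b\bigr)^2\longrightarrow\kappa^2.
\]
Together with \eqref{eq:product}, this gives $\E D^{(n)}\to0$. By Fatou's lemma,
$\E D=0$.

\emph{Case $b=1$.} By \eqref{eq:martingale}, $R_{12}=0$ almost surely on
$\{R_1R_2=0\}$. Let
\[
  D:=R_{12}\log\frac{R_{12}}{R_1R_2}-R_{12}+R_1R_2,
\]
where the first term is zero when $R_{12}=0$. Differentiating \eqref{eq:symmetry}
at $\alpha=1$ gives $\E[R_J\log R_J]=0$. By \eqref{eq:martingale}, the variables
$R_{12}\log R_1$ and $R_{12}\log R_2$ are then integrable with mean zero. Since
\eqref{eq:product} implies $\E R_1R_2\le\kappa^2=\E R_{12}$, we get $\E D=0$.

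\emph{Case $b>1$.} Let
$D:=R_{12}^b+(b-1)(R_1R_2)^b-bR_{12}(R_1R_2)^{b-1}$. Write $\E'$ for conditional
expectation given the tail $\sigma$-field of $R_1,R_2,\dots$. By de Finetti's
theorem, these variables are conditionally independent and identically
distributed. The tail $\sigma$-field is contained in each conditioning field in
\eqref{eq:martingale}.

Let $\psi\ge0$ be a bounded Borel function, $\psi_k:=\psi(R_k)$, and
$I:=\{1,\dots,N\}$. The Cauchy--Schwarz inequality gives
\[
  \Bigl(\E'\Bigl[R_I\sum_{k\in I}\psi_k\Bigr]\Bigr)^2
  \le\E'[R_I]\;\E'\Bigl[R_I\Bigl(\sum_{k\in I}\psi_k\Bigr)^2\Bigr].
\]
Expand the sums and remove the unused indices by \eqref{eq:martingale}. Using
permutation invariance and dividing by $N^2\kappa^{2N-2}$, we find
\[
  \bigl(\E'[R_1\psi_1]\bigr)^2\le\E'[R_{12}\psi_1\psi_2]+\norm\psi_\infty^2/N.
\]
Let $N\to\infty$, and then let $\psi(r)$ increase to $r^{b-1}$. With
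$Z:=\E'R_1^b$, which is finite almost surely, we obtain
$Z^2\le\E'[R_{12}(R_1R_2)^{b-1}]$. Since $\E'(R_1R_2)^b=Z^2$, it follows that
$\E'D+Z^2\le\E'R_{12}^b$. Hence
\[
  \E D+\E Z^2\le\kappa^2=(\E Z)^2\le\E Z^2,
\]
and again $\E D=0$.
\end{proof}

\subsubsection{A commutative algebra of twisted convolutions}

For $x,x-s\in\Omega_n$ put
\[
  t_n(x,s):=q\log\frac{\rho_n(x-s)}{\rho_n(x)}.
\]
Fix a free ultrafilter $\U$ on the remaining indices. The phrase ``for most $n$''
refers to $\U$. Call a sequence $\xi=(\xi_n)$ of measures \emph{admissible} if
$|\xi_n|\le C\pi_n$ for some constant $C$, and put
$\norm\xi:=\lim_\U\norm{\xi_n}$. The sequence $\mu=(\mu_n)$ is admissible, and
admissibility is preserved by $\xi\mapsto\widetilde\xi$.

Write $L^r_n:=L^r(\Omega_n,m_n;H_n)$. For admissible $\xi$ and $\psi\in C_c(\R)$
define
\[
  V_n[\xi,\psi]U(x):=\int\psi(t_n(x,s))\,U(x-s)\,d\xi_n(s).
\]
This operator has norm at most $\norm{\xi_n}\norm\psi_\infty$ on $L_n^\infty$. The
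substitution $(x,s)\mapsto(x-s,-s)$ shows that its adjoint with respect to $m_n$
is
\begin{equation}\label{eq:adjoint}
  V_n[\xi,\psi]^*=V_n[\widetilde\xi,\psi^*],
  \qquad\psi^*(t):=e^t\,\overline{\psi(-t)}.
\end{equation}
By duality and interpolation, it is bounded on each $L_n^r$ uniformly in $n$.

Let $\mathcal D$ be the space of sequences $U=(U_n)$, $U_n\in L_n^\infty$, with
$\sup_n\norm{U_n}_\infty<\infty$. Put $\norm U_r:=\lim_\U\norm{U_n}_{L^r_n}$. Let
$\mathcal H$ be the Hilbert space obtained from $(\mathcal D,\norm\cdot_2)$ by
dividing out the null vectors and completing. The operators above induce bounded
operators $V[\xi,\psi]$ on $\mathcal H$.

\begin{lemma}\label{lem:algebra}
The operators $V[\xi,\psi]$ generate a commutative unital $C^*$-algebra
$\mathcal C$. Every character $\chi$ of $\mathcal C$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\chi(V[\xi,\psi])|\le\norm\xi\,\norm\psi_\infty$.
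\item Let $1\le r\le2$, $\zeta\in\C$ and $c>0$. If $V_n[\xi,\psi]-\zeta$ is bounded
below by $c$ on $L^r_n$ for most $n$, then $|\chi(V[\xi,\psi])-\zeta|\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\in\mathcal D$, the value of $V_n[\xi,\psi]V_n[\xi',\varphi]U_n$ at $x$ is
\[
  \iint\psi\bigl(q\log R_1^{(n)}\bigr)\,
  \varphi\bigl(q\log(R_{12}^{(n)}/R_1^{(n)})\bigr)\,
  U_n(x-s_1-s_2)\,d\xi_n(s_1)\,d\xi_n'(s_2).
\]
Where the first factor is non-zero, $R_1^{(n)}$ is bounded away from zero. The
function $r\mapsto\varphi(q\log r)$ is bounded and uniformly continuous on
$(0,\infty)$. By Lemma~\ref{lem:mult} and admissibility, replacing
$R_{12}^{(n)}/R_1^{(n)}$ by $R_2^{(n)}$ therefore causes an error tending to zero
in $L^2_n$. The resulting expression is symmetric in the pairs $(\xi,\psi)$ and
$(\xi',\varphi)$. Thus the operators commute. They form a self-adjoint family by
\eqref{eq:adjoint}, so $\mathcal C$ is commutative and $V:=V[\xi,\psi]$ is normal.

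For $U\in\mathcal D$ and all $k$ we have
$\norm{V^kU}_2\le(\norm\xi\norm\psi_\infty)^k\sup_n\norm{U_n}_\infty$. The spectral
measure of $U$ is therefore carried by the closed disc of radius
$\norm\xi\norm\psi_\infty$. Since $\mathcal D$ is dense, (a) follows.

For (b), the seminorm $\norm\cdot_r\le\norm\cdot_2$ extends continuously to
$\mathcal H$. It is a norm there, because
$|\langle U,U'\rangle|\le\norm U_r\sup_n\norm{U'_n}_\infty$ for
$U'\in\mathcal D$. The assumed lower bound extends by continuity and gives
$\norm{(V-\zeta)^kU}_2\ge c^k\norm U_r$ for all $U\in\mathcal H$. If
$|\chi(V)-\zeta|<c'<c$, the spectral theorem provides $U\ne0$ with
$\norm{(V-\zeta)^kU}_2\le(c')^k\norm U_2$ for all $k$. This is a contradiction.
\end{proof}

Fix a character $\chi$. By (a), there is a measure $\nu_\xi$ on $\R$ with
\[
  \chi(V[\xi,\psi])=\int\psi\,d\nu_\xi,\qquad\int d|\nu_\xi|\le\norm\xi.
\]
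Applying (a) to the adjoint gives
$|\int\psi\,d\nu_\xi|\le\norm\xi\sup_te^{-t}|\psi(t)|$, that is,
$\int e^t\,d|\nu_\xi|\le\norm\xi$. Hence $F_\xi(z):=\int e^{zt}\,d\nu_\xi(t)$
depends linearly on $\xi$, and
\begin{equation}\label{eq:Fxi}
  \norm{F_\xi}_\W\le\norm\xi,
  \qquad F_{\widetilde\xi}(1-\overline z)=\overline{F_\xi(z)}.
\end{equation}
The second relation comes from \eqref{eq:adjoint}.

\subsubsection{Return to the unweighted spaces}

For $B>0$ choose $\eta_B\in C_c(\R)$ with $0\le\eta_B\le1$ and $\eta_B=1$ on
$[-B,B]$. For $z\in\St$ put $\psi_{z,B}(t):=e^{zt}\eta_B(t)$. For every character,
\begin{equation}\label{eq:tail}
  |\chi(V[\xi,\psi_{z,B}])-F_\xi(z)|
  \le\norm\xi\bigl(e^{-B\re z}+e^{-B(1-\re z)}\bigr).
\end{equation}
Let $r=p(z)$. The map $J_zU:=\rho_n^{qz}U$ is an isometry of $L_n^r$ onto
$L^r(\Omega_n,dx;H_n)$. The latter is a subspace of $L^r(G_n;H_n)$ invariant under
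$T_{\xi_n}$.

\begin{lemma}\label{lem:truncation}
For admissible $\xi$, the norm of $J_zV_n[\xi,\psi_{z,B}]J_z^{-1}-T_{\xi_n}$ on
$L^r(\Omega_n,dx;H_n)$ tends to zero as $B\to\infty$, uniformly in $n$.
\end{lemma}

\begin{proof}
The first operator maps $Y$ to $\int\eta_B(t_n(x,s))Y(x-s)\,d\xi_n(s)$. The
difference is therefore dominated by $C(A_++A_-)|Y|$, where
\[
  A_\pm f(x):=\int_{\{s:\ \pm t_n(x,s)>B\}}f(x-s)\,d\pi_n(s).
\]
The operator $A_+$ is a contraction on $L^1(dx)$. By $P_n\rho_n\le2\rho_n$ and
Markov's inequality, its norm on $L^\infty$ is at most
$\varepsilon_B:=2e^{-B/q}$. The operator $A_-$ is its transpose. Thus $A_++A_-$
has norm at most $\varepsilon_B^{1/r'}+\varepsilon_B^{1/r}$ on $L^r(dx)$.
\end{proof}

\begin{lemma}\label{lem:inclusion}
For every character, every admissible $\xi$ and every $z\in\St$,
\[
  \lim_\U\iota_{p(z)}\bigl(\xi_n-F_\xi(z)\bigr)=0.
\]
\end{lemma}

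\begin{proof}
By \eqref{eq:Fxi} we may replace $(\xi,z)$ by $(\widetilde\xi,1-\overline z)$, so
assume that $r=p(z)\le2$. Put $\zeta:=F_\xi(z)$, and suppose that
$\iota_r(\xi_n-\zeta)\ge2c>0$ for most $n$. By the Marcinkiewicz--Zygmund theorem
\cite{MZ}, an operator on $L^r$ extends with the same norm to Hilbert-space-valued
functions. Hence $T_{\xi_n}-\zeta$ is bounded below by $2c$ on $L^r(G_n;H_n)$. For
all large $B$, Lemma~\ref{lem:truncation} shows that $V_n[\xi,\psi_{z,B}]-\zeta$
is bounded below by $c$ on $L_n^r$ for most $n$. Lemma~\ref{lem:algebra}(b) now
contradicts \eqref{eq:tail}.
\end{proof}

\subsubsection{Completion of the proof}

Let $U_n:=X_n/|X_n|$ on $\Omega_n$. Then $U=(U_n)\in\mathcal D$ is a unit vector of
$\mathcal H$, and $J_{1/p}U_n=X_n$. Since $\norm\cdot_2\le\norm\cdot_p$,
Lemma~\ref{lem:truncation} and \eqref{eq:eigen} give
\[
  \norm{V[\mu,\psi_{1/p,B}]U-\lambda U}_2\longrightarrow0\qquad(B\to\infty).
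\]
The estimate \eqref{eq:tail} is uniform in $\chi$, so $V[\mu,\psi_{1/p,B}]$
converges in the norm of $\mathcal C$. Its limit has the eigenvalue $\lambda$, and
therefore some character maps it to $\lambda$. Fix this character and put
$F:=F_\mu$. Then (i) holds, and (ii) follows from Lemma~\ref{lem:inclusion}.

For (iii) we use a sequential form of the Glicksberg--Wik argument \cite{GW}; the
separation of large atoms from a diffuse remainder is also the idea behind the
mass gap in \cite{Ohrysko}. List the atoms of $\mu_n$ as
$\xi^j_n=a_{n,j}\delta_{s_{n,j}}$ with $|a_{n,1}|\ge|a_{n,2}|\ge\cdots$, adding
zero terms if necessary. Each sequence $\xi^j$ is admissible. By \eqref{eq:Fxi},
$|F_{\xi^j}|\le\norm{\xi^j}$ on $\St$. Lemma~\ref{lem:inclusion} gives equality at
$z=1/2$, because the transform of an atom has constant modulus. By the maximum
principle, $F_{\xi^j}$ is a constant $b_j$ with $|b_j|=\lim_\U|a_{n,j}|$.

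Put $a:=\sum_jb_j$ and $d^J:=\xi^1+\dots+\xi^J$. Applying \eqref{eq:Fxi} to
$\mu-d^J$ gives
\[
  \Bigl\|F-\sum_{j\le J}b_j\Bigr\|_\W\le1-\sum_{j\le J}|b_j|.
\]
Letting $J\to\infty$, we obtain $|a|+\norm{F-a}_\W\le1$.

Finally, let $\varepsilon>0$ and choose $J$ with $\sum_{j>J}|b_j|<\varepsilon$.
Apply Lemma~\ref{lem:inclusion} to $d^J$ at $z=1/2$. For most $n$ it provides
$\gamma_n\in\widehat{G_n}$ with $|\widehat{d^J_n}(\gamma_n)-a|<2\varepsilon$. Let
\[
  E_n:=\{\gamma\in\widehat{G_n}:
  |\gamma(s_{n,j})-\gamma_n(s_{n,j})|<\varepsilon\text{ for }j\le J\}.
\]
Partitioning $\T^J$ into small cells shows that $\widehat{G_n}$ is covered by
$M=M(\varepsilon,J)$ translates of $E_n$. An invariant mean $\mathfrak m$ on the
bounded functions on $\widehat{G_n}$ therefore gives $E_n$ mass at least $1/M$.
Take an integer $J'>\max\{J,M/\varepsilon^2\}$ and put $w_n:=\mu_n-d_n^{J'}$.
Wiener's formula, in the form of \cite{Eberlein}, says that
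\[
  \mathfrak m(|\widehat{w_n}|^2)=\sum_{s\in G_n}|w_n(\{s\})|^2
  \le\frac1{J'}<\frac{\varepsilon^2}M.
\]
Hence $|\widehat{w_n}(\gamma)|<\varepsilon$ for some $\gamma\in E_n$. For most $n$
we also have $\sum_{J<j\le J'}|a_{n,j}|<\varepsilon$, and so
$|\widehat{\mu_n}(\gamma)-a|<5\varepsilon$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\subsection{Continuity and natural spectra}

\begin{proof}[Proof of Theorem~A]
We may assume that $\norm\mu=1$. For $p>2$, apply Theorem~\ref{thm:main} to the
constant sequence $\mu_n=\mu$. For $p<2$, apply it with $p'$ and replace $F(z)$ by
$F(1-z)$, which has the same $\W$-norm. For $p=2$, take $F$ constant.

For $0<x<1$, splitting the integral at $t=0$ gives
\[
  |F'(x)|\le\int|t|e^{xt}\,d|\nu|(t)\le\frac1{ex}+\frac1{e(1-x)}.
\]
Integration between $1/p$ and $1/r$ proves (i). If
$\lambda\in\sigma_p(\mu)\setminus\sigma_2(\mu)$, then $F(1/p)\ne F(1/2)$, so $F$ is
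an open map. It sends the open strip between $\re z=1/r$ and $\re z=1/r'$ into
$\sigma_r(\mu)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of the positive part of Theorem~B]
Assume (a). If $F\in\W$ maps the line $\re z=1/2$ into $K$, then $F$ is constant
on that line, and hence on $\St$. For $\lambda\in\sigma_p(\mu)$, Theorem~A thus
gives $\lambda=F(1/2)\in\sigma_2(\mu)$. This proves (b), which contains (c).

Suppose that the uniform resolvent bound fails. By duality and scaling we may
assume that $p>2$ and $R=1$. There are then measures $\mu_n$ with
$\norm{\mu_n}\le1$, $\sigma_2(\mu_n)\subset K$ and $\iota_p(\mu_n-\lambda)\to0$.
By Theorem~\ref{thm:main}(ii), the corresponding $F$ maps the line $\re z=1/2$ into
$K$. It is constant, so $\lambda=F(1/2)\in K$, a contradiction.
\end{proof}

\subsection{Uniform inversion above the critical curve}

Theorem~\ref{thm:main} reduces the threshold problem to the following scalar
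inequality.

\begin{lemma}\label{lem:extremal}
For $2<p<\infty$ and $W\in\W$,
\[
  \min\bigl\{|W(1/p)|,\ |W(1/p)-W(1/2)|\bigr\}\le k_p\norm W_\W.
\]
\end{lemma}

\begin{proof}
Assume that $\norm W_\W=1$. Write $k=k_p$ and let $M$ denote the minimum. Put
\[
  g(u):=e^{\theta u},\qquad
  \omega(u):=\cosh u+\theta\sinh u
  =\tfrac{1+\theta}2e^u+\tfrac{1-\theta}2e^{-u}.
\]
By convexity, $g\le\omega$. Let $\nu$ represent $W$, and let $\beta$ be the image
of $e^{t/2}d\nu(t)$ under $u=-t/2$. Then
\[
  W(1/p)=\int g\,d\beta,\qquad W(1/2)=\int d\beta,\qquad
  \int e^{\pm u}\,d|\beta|(u)\le1.
\]
In particular, $\int\omega(v\pm u)\,d|\beta|(u)\le\omega(v)$ for all real $v$.

We first approximate $g$ by a constant. For real $v,w$,
\[
  |g(v+w)-g(v-w)|=2g(v)|\sinh\theta w|
  \le k\bigl(\omega(v+w)+\omega(v-w)\bigr).
\]
The intervals $[g(u)-k\omega(u),g(u)+k\omega(u)]$ thus meet pairwise, and so have
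a common point $c$:
\begin{equation}\label{eq:approx}
  |g-c|\le k\omega\quad\text{on }\R.
\end{equation}
At a maximizer $u_0$ in \eqref{eq:kp} we have $\sinh\theta u_0=k\cosh u_0$ and
$\theta\cosh\theta u_0=k\sinh u_0$. The intervals for $\pm u_0$ only touch, which
gives
\[
  c=g(u_0)-k\omega(u_0)=(1-\theta^2)\cosh\theta u_0=\sqrt{(1-\theta^2)(1+k^2)}.
\]
Since $\sinh\theta u\le\theta\sinh u$ for $u\ge0$, we have $k\le\theta$, and hence
$0<c<1$.

Set $N(f)^2:=\int|f|^2\omega^{-1}\,d|\beta|$, so that $|\int f\,d\beta|\le N(f)$.
For each $\tau\in[0,1]$ there is a unimodular $\zeta$ with
$M\le|\int(\tau(g-1)+\zeta(1-\tau)g)\,d\beta|$. It follows that
\begin{equation}\label{eq:sign}
  M\le N\bigl(\tau(g-1)\pm(1-\tau)g\bigr)\qquad(0\le\tau\le1),
\end{equation}
where the sign is that of $\int g(g-1)\omega^{-1}\,d|\beta|$ and does not depend
on $\tau$. If the sign is positive, or this integral vanishes, take $\tau=c$. Then
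\eqref{eq:approx} gives $M\le N(g-c)\le k$.

Suppose that the sign is negative. If $\theta\ge2/3$, then $k\ge k_6=1/2$. Taking
$\tau=1/2$ and using $\omega(u)\omega(-u)\ge1$, we get $M\le N(1/2)\le1/2\le k$.

It remains to treat $\theta<2/3$. We claim that in this range
\begin{equation}\label{eq:numerical}
  2c-1\ge\exp(-\theta\operatorname{artanh}\theta).
\end{equation}
Put $y:=\theta^2$. Since $k\ge\theta/\cosh1$, we have $k^2\ge2y/5$. Also,
$\theta\operatorname{artanh}\theta\ge y+y^2/3$. It suffices to check that
\[
  2\sqrt{(1-y)(1+2y/5)}-1\ge\exp(-y-y^2/3)\qquad(0\le y\le4/9).
\]
The left side is concave and the right side is convex. They agree at $y=0$. At
$y=4/9$ the left side is $2\sqrt{53}/9-1>0.61$, and the right side is less than
$e^{-1/2}<0.61$. This proves the claim.

By \eqref{eq:numerical}, $2c-1=e^{\theta v}$ with $-\theta\le\tanh v\le0$. Thus
\[
  \omega(2v)=1+2\sinh v\,(\sinh v+\theta\cosh v)\le1.
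\]
By \eqref{eq:approx} and the log-convexity of $\omega$,
\[
  |(2c-1)g(u)-c|^2=|g(u+v)-c|^2\le k^2\omega(u+v)^2\le k^2\omega(u)\omega(u+2v).
\]
Taking $\tau=c$ in \eqref{eq:sign}, we conclude that $M^2\le k^2\omega(2v)\le k^2$.
\end{proof}

\begin{proof}[Proof of the positive part of Theorem~C]
The case $p=2$ is Plancherel's theorem, so by duality assume that $p>2$. If the
conclusion fails for some $\delta$, there are measures with $\norm{\mu_n}\le1$,
$|\widehat{\mu_n}|\ge\delta$ and $\iota_p(\mu_n)\to0$. Apply
Theorem~\ref{thm:main} with $\lambda=0$ and put $W:=F-a$. Then
\[
  |W(1/p)|=|a|\ge\delta,\qquad
  |W(1/p)-W(1/2)|=|F(1/2)|\ge\delta,\qquad
  \norm W_\W\le1-\delta.
\]
Lemma~\ref{lem:extremal} gives $\delta\le k_p(1-\delta)$, that is,
$\delta\le\delta(p)$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

One construction gives the converse statements in Theorems~B and~C. It tests an
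average of independent translations on a product function, as does the dyadic
example in \cite[Section~3.1]{Ohrysko}.

\begin{proposition}\label{prop:example}
Let $1<p<\infty$, $p\ne2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are finitely supported symmetric probability measures $v_m$ on $\Z$
with $\iota_p(v_m-ik_p)\to0$.
\item There is a symmetric probability measure $v$ on $\T$ with
$ik_p\in\sigma_p(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By duality assume that $p>2$. Choose $0<t<1$ with
$k:=k_p=(t-t^{p-1})/(1+t^p)$. Let $\phi:\Z\to\C$ equal $1$ on even integers and
$it$ on odd integers. On $\Z^n$ put
\[
  \Phi(x):=\prod_{j=1}^n\phi(x_j),\qquad
  u_n:=\frac1{2n}\sum_{j=1}^n(\delta_{e_j}+\delta_{-e_j}).
\]
Then $(u_n*\Phi)(x)/\Phi(x)=n^{-1}\sum_jY_j$, where $Y_j=it$ for even $x_j$ and
$Y_j=-i/t$ for odd $x_j$. Give the box $\{1,\dots,2L\}^n$ the probability measure
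proportional to $|\Phi|^p$. The $Y_j$ are then independent and bounded with mean
$ik$, and their law does not depend on $L$. By the law of large numbers, their
average tends to $ik$ in $L^p$. For fixed $n$, the relative error caused by
restricting $\Phi$ to the box tends to zero as $L\to\infty$. Hence for every $m$
there are $n_m$ and a finitely supported $f_m$ on $\Z^{n_m}$ with
\begin{equation}\label{eq:block}
  \norm{u_{n_m}*f_m-ikf_m}_p<m^{-1}\norm{f_m}_p.
\end{equation}
To obtain (i), push this forward by a homomorphism $\Z^{n_m}\to\Z$ which is
injective on a box containing the supports of $f_m$ and $u_{n_m}*f_m$.

For (ii), we choose successive blocks of $n_1,n_2,\dots$ points of $\T=\R/\Z$,
jointly independent over $\Z$. Let $w_m$ be the image of $u_{n_m}$ under the
homomorphism determined by the $m$th block.

Suppose that $m$ blocks have been chosen. They generate a copy of
$\Z^{n_1+\dots+n_m}$. Tensor $f_m$ with the indicator of a large box in the
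coordinates of the earlier blocks. Then spread each value over a short arc centred
at the corresponding point of $\T$, taking the arcs of equal length and so short
that the finitely many translates involved are disjoint. By \eqref{eq:block}, this
gives $g_m\in L^p(\T)$ with
\[
  \norm{w_1*\dots*w_m*g_m-ikg_m}_p<2m^{-1}\norm{g_m}_p.
\]
Starting from $\eta_0=1$, choose $0<\eta_m\le\eta_{m-1}/2$ so that every
translation by at most $\eta_m$ changes $g_m$ by at most $m^{-1}\norm{g_m}_p$ in
$L^p$. Take the next block inside $[-\eta_m/2,\eta_m/2]$.

The infinite convolution $v:=w_1*w_2*\cdots$ converges weak-$*$ to a symmetric
probability measure. Its tail $w_{m+1}*w_{m+2}*\cdots$ is carried by
$[-\eta_m,\eta_m]$. Therefore $\norm{v*g_m-ikg_m}_p<3m^{-1}\norm{g_m}_p$ for every
$m$, and $ik\in\sigma_p(v)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~B]
We show that (c) implies (a). Suppose that $K$ contains an analytic arc.
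Restricting its parametrization near a point where the derivative does not vanish,
and rescaling, we find an injective holomorphic function $h$ on $\{|\zeta|<2\}$
with $h([-1,1])\subset K$. Let $\mu:=h(v)\in M(\T)$, with $v$ from
Proposition~\ref{prop:example}(ii). Since $\widehat v$ takes values in $[-1,1]$, we
have $\sigma_2(\mu)\subset h([-1,1])\subset K$. By the spectral mapping theorem,
$h(ik_p)\in\sigma_p(\mu)$. By injectivity, this point is not in $\sigma_2(\mu)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~C]
On $\T$ put $\mu:=\delta(p)\,\delta_0+i(1-\delta(p))\,v$. Then $\norm\mu\le1$ and
$\re\widehat\mu=\delta(p)$ everywhere. The set $\sigma_p(\mu)$ contains
$\delta(p)-(1-\delta(p))k_p=0$. On $\Z$, the same formula with $v_m$ in place of
$v$ gives measures $\mu_m$ which satisfy the same assumptions and have
$\iota_p(\mu_m)\to0$.
\end{proof}

\section{Further remarks and open problems}\label{sec:further}

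\begin{enumerate}
\item \textbf{Wiener's theorem below the level $1/2$.}
Let $f$ be an absolutely convergent Fourier series on a compact Abelian group, with
$\norm{\widehat f}_{\ell^1}\le1$ and $|f|\ge\delta>\delta(p)$, where $1<p<2$.
Theorem~C on the dual group shows that the Fourier coefficients of $1/f$ have
$\ell^p$ norm at most $C(p,\delta)$. At $\delta=1/2$, where their $\ell^1$ norm is
uncontrolled, this holds for every $p>1$. Our examples prove sharpness for the
operator norm only. What is the threshold for the $\ell^p$ norm of the
coefficients?

\item \textbf{Effective bounds.}
The constants in Theorems~B and~C come from a compactness argument and are not
explicit. For $\delta(p)<\delta\le1$, the measures $\delta\,\delta_0+i(1-\delta)v$
show that
\[
  C(p,\delta)\ge\frac1{\delta-k_p(1-\delta)}.
\]
Is this the exact value?

\item \textbf{Individual groups.}
The examples in Section~\ref{sec:sharp} use functions of period two. Is the
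threshold strictly smaller than $\delta(p)$, for $p\ne2$, on groups of a fixed odd
exponent?

\item \textbf{General multipliers.}
The proof uses the positive measure $|\mu|$ in an essential way. Let $m$ be an
$L^r$ multiplier whose essential range contains no analytic arc. Must its spectrum
be natural on $L^p$ for $p$ strictly between $r$ and $r'$?
\end{enumerate}

\end{document}
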